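# Markov limit of the symbolic dynamics of a double-well oscillator chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Žnidarič and Prosen observed numerically that the well labels of the inverted Fermi–Pasta–Ulam chain behave as a Markov process. We derive such a process from Hamilton's equations, with microcanonical initial data and no noise. The approximation holds in total variation at low temperature, up to times almost of the order of the inverse temperature. For sufficiently long chains this includes the mean time between transitions. The rates are explicit and contain a transmission coefficient $1/\sqrt2$. At fixed total energy the flux matrix reduces, up to an explicit error, to the Heisenberg ferromagnet with uniform coupling, and it gives lower bounds on correlations at arbitrarily long times. The main step is a virial inequality which prevents the sound emitted in one transition from causing another.

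## 1. Introduction

The anharmonic chain of Fermi, Pasta and Ulam [1] remains a basic test of whether statistical laws follow from mechanics. Its inverted version,

$$H=\sum_{j=1}^N\Big[\tfrac12p_j^2+\tfrac14\big((q_{j+1}-q_j)^2-\alpha\big)^2\Big],\qquad H=N, \tag{1}$$

gives each bond two equilibrium lengths. It was used in studies of heat conduction [2].

Žnidarič and Prosen [3] labelled a state by its *signature*, the list of wells occupied by the bonds. Their simulations indicated that the signature is approximately Markovian when $\alpha$ is large. They estimated the transition time with two fitted constants, identified the flux matrix with a long-range Heisenberg chain, and argued that its couplings become uniform as $N\to\infty$. They left a rigorous derivation open.

The formal theory of such rates is classical [4–6] and has been applied to the breaking of chains [7]. Carati and Ponno [8] obtained the breaking time of a cubic FPU chain by assuming independence in space and time. For nonlinear wave equations, Newhall and Vanden-Eijnden [9] computed the crossing frequency, and Barashkov and Laarne [10] proved that the transmission coefficient tends to one on a two-dimensional torus. These last two results concern mean frequencies. A Markov law also requires that the energy released in a transition does not come back to the barrier, and in a chain without damping this has to be proved.

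We prove it for (1), and to our knowledge obtain the first Markov limit for this model. We use the reactive flux formula [6] and weighted energy estimates in the tradition of [11]. Virial estimates are known for small FPU waves [12]. The one needed here holds at amplitudes of order one.

Section 2 states the main result. Section 3 computes volumes and fluxes, and Section 4 analyses a single transition. The Markov property is proved in Section 5, and Section 6 treats the spin chain.

## 2. Model: the inverted chain and its flux matrix

We measure bond lengths in units of $\sqrt\alpha$, energy in units of $\alpha^2$, and time in units of $1/\sqrt\alpha$. On a ring of $N$ sites the equations become

$$\dot r_j=p_{j+1}-p_j,\qquad \dot p_j=V'(r_j)-V'(r_{j-1}),\qquad V(r)=\tfrac14(r^2-1)^2 .$$

Put $e_j=p_j^2/2+V(r_j)$. As in [3], the initial state is microcanonical with

$$\sum r_j=\sum p_j=0,\qquad \sum e_j=E=N/\alpha^2 .$$

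The barrier has height $1/4$, and we write $E'=E-1/4$.

The signature is $s_j=\operatorname{sign}r_j$, and $s$ also denotes the corresponding cell of phase space. Let $m=\sum s_j$, so that $|m|/2$ is the *order* of $s$ in the sense of [3]. Let $s^j$ be $s$ with bond $j$ reversed, and let $P(s,s';t)$ be the probability of $s'$ at time $t$ given $s$ at time $0$.

Define a Markov generator $F$ whose only nonzero off-diagonal elements are

$$F(s,s^j)=\frac{e^{-3/16}}{\pi\sqrt2}\Big(1-\frac1{4E}\Big)^{N-2}\exp\Big(\frac{m^2}{E}-\frac{(m-s_j)^2}{E'}\Big). \tag{2}$$

Its mean waiting time in $s$ is $\tau=1/|F(s,s)|$.

**Theorem 1.** *Fix $\varepsilon\in(0,1)$, $A\ge1$ and $n\ge1$. Let $\alpha\to\infty$, with $N$ and $s$ varying so that $E'\ge1/A$ and $|m|\le A\sqrt E$. Take times*

$$0=t_0<t_1<\dots<t_n\le\min(\alpha^{2-2\varepsilon},A\tau),\qquad \min_b\,(t_b-t_{b-1})\to\infty .$$

*Condition the microcanonical measure on the cell $s$. Then the law of $(s(t_0),\dots,s(t_n))$ under the Hamiltonian flow is within $o(t_n/\tau)$, in total variation, of the corresponding law for the Markov process with generator $F$.*

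Two regimes are of particular interest.

- **Long chains.** If $1\ll\tau\le\alpha^{2-2\varepsilon}$, for example if $N\approx e^{\alpha^2/4}/\alpha$ and $\varepsilon<1/2$, the theorem gives the Markov property on the time scale $\tau$ itself. In particular, row $s$ of $P(2\tau)-P(\tau)^2$ tends to zero in $\ell^1$. This is the identity that [3] tested numerically.
- **Fixed $E$.** This is the regime of the simulations in [3]. Here $\tau$ is exponentially large, and the theorem determines the flux matrix with vanishing relative error.

Constants $c,C>0$ below may depend on $\varepsilon,A,n$. Distances $|j|$ are measured on the ring.

## 3. Phase space partition and equilibrium fluxes

### 3.1. Volumes of the cells

Let $\gamma_s$ be the probability measure proportional to $e^{-\beta\sum e_j}$ on the cell $s$, with no constraints imposed, and let $T=1/\beta$. It is a product over the sites $(r_j,p_j)$. Since $V(1+u)=u^2+u^3+u^4/4$, Laplace's method gives

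$$Z=\int_0^\infty e^{-\beta V}dr=\sqrt{\pi T}\,\big(1+\tfrac34T+O(T^2)\big).$$

The mean of $e_j$ is $\bar e(T)=T+\frac34T^2+O(T^3)$, and the mean of $r_j$ is $s_j(1+O(T))$.

**Lemma 1.** *For a set of $M$ sites, let $z$ be the deviation of $(\sum r_j,\sum p_j,\sum e_j)$ from its mean, in units $\sqrt{MT/2}$, $\sqrt{MT}$ and $T\sqrt M$. Put $c_M=2\pi^{3/2}M^{3/2}T^2$. As $T\to0$ and $M\to\infty$, the density of the three sums is uniformly $(e^{-|z|^2/2}+o(1))/c_M$. It is also at most $C/(c_M(1+|z|^2))$.*

*Proof.* The normalized one-site triple has bounded third moments and covariance tending to the identity. It converges in law to $(\pm g_1,g_2,(g_1^2+g_2^2)/2-1)$, with $g_1,g_2$ independent standard Gaussians. The characteristic function of this limit has modulus less than one away from the origin.

Gaussian integration in $p$ and one integration by parts in $r$ bound the modulus of the one-site characteristic function at $(k_1,k_2,k_3)$ by

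$$C\min\Big(1,\frac{1+|k_3|}{|k_1|}\Big)(1+k_3^2)^{-1/4}\exp\Big(-\frac{k_2^2}{2(1+k_3^2)}\Big),$$

uniformly in small $T$. This bound vanishes at infinity and its eighth power is integrable. Fourier inversion gives the first claim.

For the second, split the sum into two halves. One half must carry half of the deviation. Apply Chebyshev's inequality to it and the uniform density bound to the other half. ∎

Define $T$ and $T_0$ by $N\bar e(T)=E'$ and $N\bar e(T_0)=E$. Then $\alpha^2\le1/T_0\le\beta\le C\alpha^2$ and $N\ge c\beta$. We normalize the microcanonical measure as

$$\mu=c_N\,\delta\big(\textstyle\sum r_j\big)\,\delta\big(\sum p_j\big)\,\delta\big(\sum e_j-E\big)\sum_s\gamma_s .$$

Apply Lemma 1 to the sites outside a given set of at most $N/2$ sites. It shows that the marginal of $\mu$ on that set, within any cell, is

$$g\,\gamma_s\quad\text{with }\ 0\le g\le C. \tag{3}$$

We shall also use the *canonical case* $\mu=\sum_s\gamma_s$. This measure is invariant too, and it has $g=1$ and $\mu(s)=1$.

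To find the microcanonical volume of a cell, let $\sigma(\bar e)=\log(\sqrt{2\pi T}Z)+\bar e/T$. Then $\sigma'(\bar e)=1/T=1/\bar e+3/4+O(\bar e)$. Writing the same density of states at temperatures $T$ and $T_0$, and using Lemma 1 at $T_0$, we get

$$\mu(s)=(T/T_0)^2\,e^{N\sigma(E/N)-N\sigma(E'/N)-\beta/4}\big(e^{-m^2/E}+o(1)\big).$$

Hence, for $|m|\le A\sqrt E$,

$$\mu(s)=(1+o(1))\,e^{-\beta/4+3/16}\Big(1-\frac1{4E}\Big)^{2-N}e^{-m^2/E}. \tag{4}$$

### 3.2. Flux through a face and the transmission coefficient

Consider the face $r_0=0$ with the other signs fixed. Put $m'=\sum_{j\ne0}s_j$, $u_j=r_j-s_j$ and $v=p_1-p_0$. Let $\nu$ be the measure $|v|\,\delta(r_0)\mu$ on this face, and let $2\Phi$ be its mass. The flow carries $\nu\otimes dt$ to $\mu$, counted with multiplicity. Almost every crossing is transversal and involves only one bond.

Let the *reference law* be the probability measure in which $r_0=0$, the pair $(p_0,p_1)$ is Gaussian weighted by $|v|$, and the remaining variables are independent with their laws under $\gamma_s$.

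Suppose $|m'|\le A\sqrt E+1$, and fix a finite set of sites containing $0$ and $1$. Under the reference law its energy is $1/4+O(T)$ in probability. Lemma 1 therefore gives $g=g_0+o(1)$ in probability, where $g_0=e^{-m'^2/E'}$. In the canonical case $g_0=1$. The density of $r_0$ at zero is $e^{-\beta/4}/Z$, and the Gaussian mean of $\max(v,0)$ is $\sqrt{T/\pi}$. Thus

$$\Phi=(1+o(1))\,g_0\,e^{-\beta/4}/\pi . \tag{5}$$

The probability measure $\bar\nu=\nu/2\Phi$ is asymptotic to the reference law on fixed sets of sites. By (3), it is at most $C$ times that law on sets of at most $N/2$ sites. For arbitrary $m'$, the second part of Lemma 1 gives, in the microcanonical case,

$$\Phi\le Ce^{-\beta/4}/(1+m'^2/E'). \tag{6}$$

The reaction coordinate is

$$\xi=r_0+\sum_{j\ne0}f_ju_j,\qquad f_j=2^{-|j|},\qquad \zeta_\pm=\xi\pm\dot\xi .$$

Indeed, the lattice Laplacian of $f$ equals $f_j/2$ for $j\neq0$ and $-1$ at $j=0$. Since $V''(\pm1)=2$ and $V''(0)=-1$, the linearized equation is $\ddot\xi=\xi$. On the ring there is an error $O(2^{-N/2})$ from the antipode.

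Before weighting by $|v|$, the pair $(v,\zeta_+)/\sqrt T$ is asymptotically Gaussian. On the face, $\xi$ has asymptotic variance $T/3$. The variable $\dot\xi=\sum(f_{j-1}-f_j)p_j$ has variance $2T/3$ and covariance $T$ with $v$, while $v$ has variance $2T$. The correlation of $v$ and $\zeta_+$ is therefore $1/\sqrt2$, and

$$\int_{\rm face} v\,1[\zeta_+>0]\,\delta(r_0)\,d\mu=(1+o(1))\,\Phi/\sqrt2 . \tag{7}$$

The same holds with the extra condition $\zeta_-<0$. This is because the integral over $\zeta_+>0,\ \zeta_->0$ vanishes by the symmetry $p\to-p$.

By (4) and (5), $\Phi/(\sqrt2\,\mu(s))$ is asymptotic to (2). In the canonical case it is asymptotic to $k=e^{-\beta/4}/(\pi\sqrt2)$.

## 4. Dynamics of a single transition

We now show that $\zeta_+$ decides the outcome of a crossing for a long time.

**Proposition 2.** *Let $c\beta\le N\le\beta^{10}$, and consider a face as in (5), in either ensemble. For every $\eta>0$ there is a time $t_\eta$ such that, for all $t_\eta\le t\le\beta^{1-\varepsilon}$,*

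$$s_0(\pm t)=\operatorname{sign}\zeta_\pm(0),\qquad s_j(\pm t)=s_j\quad(j\ne0),$$

*except on a set of $\bar\nu$-probability at most $\omega(\eta)+o(1)$. Here $\omega(\eta)\to0$ as $\eta\to0$, and the bound is uniform in the face.*

By time reversal it suffices to treat positive times. By the symmetry $(r,p)\to(-r,-p)$ we may assume $\zeta_+>0$. We then set $s_0=1$ and $u_0=r_0-1$. The proof takes the rest of this section.

### 4.1. Typical initial data and energy bounds

Let $h=\beta^{\varepsilon/10}$, so that $t\le\beta h^{-10}$. Let $\mathcal L$ consist of the powers $h^2,h^3,\dots$ not exceeding $2\beta h^{-8}$. Their number is bounded.

Fix a smooth function $\varphi$ supported in $(-1,1)$, with $\varphi(x)=x$ near zero and $|\varphi'|\le1$. For $\ell\in\mathcal L$ put $\varphi^0_j=\ell\varphi(j/\ell)$. Let $\varphi^{i+1}$ be the forward difference of $\varphi^i$ for even $i$, and the backward difference for odd $i$. Then

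$$|\varphi^i_j|\le C_i\ell^{1-i},\qquad |\varphi^1_j|\le1=\varphi^1_0,\qquad \varphi^i_0=0\quad(i\ge2).$$

For $i\le I=\lceil5/\varepsilon\rceil+3$ define

$$Y_i=\sum_j\varphi^i_jp_j\quad(i\text{ even}),\qquad Y_i=\sum_j\varphi^i_ju_j\quad(i\text{ odd}).$$

Finally, for a small constant $a$ chosen below, let

$$B=\sum_je^{-a|j|}e_j-V(r_0).$$

We restrict to initial data with the following properties.

- **(a)** $p_0^2\le hT$, and $e_j\le hT$ for $j\ne0$.
- **(b)** $|v|\ge\eta\sqrt T$, $\zeta_+\ge\eta\sqrt T$ and $B\le T/\eta$.
- **(c)** For every $\ell\in\mathcal L$: $|Y_0|\le h\sqrt{T\ell^3}$, $|Y_1+1|\le1/h$, and $|Y_i|\le\ell^{1-i}/h$ for $2\le i\le I$.

Condition (a) fails with probability at most $CNe^{-h/4}$. Condition (b) fails with probability at most $\omega(\eta)+o(1)$, by the Gaussian limit and Markov's inequality. For (c), note that under the reference law each $p_j$ and each $u_j$ with $j\ne0$ has mean $O(T)$ and variance $O(T)$. Hence $Y_i$, without the term $u_0=-1$, has second moment $O(T\ell^{3-2i})$. Since $T\ell\le2h^{-8}$, Chebyshev's inequality shows that (c) fails with probability $o(1)$.

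For any weights,

$$\frac d{dt}\sum w_je_j=\sum(w_j-w_{j+1})\,p_{j+1}V'(r_j). \tag{8}$$

Take $w_j=(1+|j|/L)^{-4}$ with $L\ge1$, and let $W=\sum w_je_j$. We have $|w_j-w_{j+1}|\le Cw_j^{5/4}/L$, $|V'|=2|r|\sqrt V$ and $w_j^{1/4}|r_j|\le C(1+W^{1/4})$. Therefore

$$|\dot W|\le CL^{-1}(1+W^{1/4})W . \tag{9}$$

The weight may be centred at any site $y$. With $L=\beta h^{-4}$, condition (a) and (9) give

$$\sum_jw_{j-y}\,e_j(t)\le\tfrac14w_y+Ch^{-3}\qquad(0\le t\le\beta^{1-\varepsilon}). \tag{10}$$

In particular every $e_j\le1/2$, so $|\dot r_j|\le2$ and $|\ddot r_j|\le C$. In the window $\Lambda=\{|j|\le\beta h^{-7}\}$ we obtain

$$\sum_{j\in\Lambda}e_j(t)\le\tfrac14+Ch^{-3}. \tag{11}$$

### 4.2. Escape from the saddle

Fix a small constant $\rho$, and let $t_\rho$ be the first time at which $|r_0|=3\rho$. Before $t_\rho$, inequality (10) gives $e_y\le5\rho^2$ for every $y\ne0$. Thus no other bond changes sign, and $|u_y|\le5\rho$.

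Let

$$D=\sum e^{-a|j|}e_j-\tfrac14=B-\tfrac12r_0^2+\tfrac14r_0^4,\qquad D_+=\max(D,0).$$

Since $\sum_{j\ne0}f_j^2\le2/3$, the Cauchy–Schwarz inequality gives $(\xi-r_0)^2\le0.72\,B$ when $a$ and $\rho$ are small. Hence

$$|\xi-r_0|\le0.6\,|r_0|+\sqrt{D_+},\qquad r_0^2+B\le C(\xi^2+D_+). \tag{12}$$

Using (8) and decreasing $a$ if necessary, we find

$$|\dot D|\le10^{-3}(\xi^2+D_+),\qquad |\ddot\xi-\xi|\le C(\xi^2+D_++2^{-N/2}). \tag{13}$$

By (b), $\xi^2+\dot\xi^2+D_+\le CT/\eta$ initially. Gronwall's inequality keeps this quantity $O(T)$ on any fixed time interval. On such an interval,

$$\xi(t)=\tfrac12\zeta_+e^t+\tfrac12\zeta_-e^{-t}+O(T),\qquad D(t)\le \frac{T}{\eta}e^{t/1000}+10^{-3}\int_0^te^{(t-t')/1000}\xi(t')^2\,dt',$$

with $\zeta_\pm$ evaluated at time zero. Consequently, at a sufficiently large fixed time $t_\eta$,

$$\xi\ge\sqrt T,\qquad \dot\xi\ge\xi/2,\qquad D\le\xi^2/100 .$$

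These inequalities persist until $t_\rho$. Where $\dot\xi=\xi/2$, (13) gives $\ddot\xi-\dot\xi/2>0$, because $\xi\le C\rho$. Where $D=\xi^2/100$, it gives $\dot D<\xi\dot\xi/50$.

By (12) they imply $r_0\ge\xi/2>0$. So $r_0$ stays positive from $t_\eta$ until it reaches $3\rho$, and $t_\rho\le2\log\beta$.

### 4.3. The virial inequality

Let $U_y=\sum_{|j-y|\le2}V(r_j)$. Define $t_*$ as the first time after $t_\rho$ at which, for some site $y$ of the ring,

$$|r_y|\le2\rho\quad\text{and}\quad U_y\ge\tfrac14-T .$$

No bond changes sign during $[t_\eta,t_*)$, since $r_y=0$ would imply both conditions. It remains to prove that $t_*\le\beta^{1-\varepsilon}$ is improbable.

Suppose that $t_*\le\beta^{1-\varepsilon}$. Put $\bar t=1+t_*$, and choose $\ell\in\mathcal L$ with $h\bar t<\ell\le h^2\bar t$. We shall show that $Y_0(t_*)$ is large.

Write $V'(r_j)=2u_j+Q_j$. Whenever $s_jr_j\ge0$,

$$|Q_j|=(|r_j|-1)^2(|r_j|+2)=8V(r_j)\,\frac{|r_j|+2}{2(|r_j|+1)^2}. \tag{14}$$

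The last fraction is at most $1$, and is at most $1-c$ if $|r_j|\ge\rho$. On $[0,t_*]$ the sign condition can fail only for $j=0$ and $t\le t_\eta$. There $r_0=O(\sqrt T)$, which causes an error $O(\sqrt T)$. Thus (11) gives $\sum_\Lambda|Q_j|\le2+O(1/h)$.

Summation by parts yields

$$\dot Y_i=-Y_{i+1}\quad(i\text{ odd}),\qquad \dot Y_i=-2Y_{i+1}-\sum_j\varphi_j^{i+1}Q_j\quad(i\text{ even}).$$

Let $a_i=\ell^{i-1}\sup_{[0,t_*]}|Y_i|$. These equations and (c) give $a_i\le C(1+a_{i+1})/h$ for $2\le i<I$. Also $a_I\le C\sqrt\ell$, by (11) and Cauchy–Schwarz. Since $h^{I-2}\ge\sqrt\beta$, iteration gives $a_2\le C$. Hence $Y_1=-1+O(1/h)$ throughout $[0,t_*]$.

We obtain the virial inequality

$$\dot Y_0\ \ge\ 2-\sum_{|j|\le2\ell}|Q_j|-C/h . \tag{15}$$

The constant $2$ is the force produced by the unit of length that bond $0$ takes from the rest of the chain. By (14), the nonlinear terms can cancel it only near a saddle.

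More precisely, $\dot Y_0\ge-C/h$ at all times. Call a time *clear* if $|r_j|\ge\rho$ for all $|j|\le2\ell$. At clear times, (11), (14) and (15) give $\dot Y_0\ge c$.

We need a lower bound on the amount of clear time. Suppose $|y|\le2\ell$ and $|r_y|\le2\rho$ during an interval inside $[t_\rho,t_*)$. By (11), every other bond in $\Lambda$ has $|u_j|\le C\rho$. By the definition of $t_*$, we have $U_y<1/4-T$, so

$$T+(1-C\rho)\sum_{0<|j-y|\le2}u_j^2\le\tfrac12r_y^2 .$$

Thus $|r_y|\ge\sqrt{2T}$, and by symmetry we may take $r_y>0$. The coordinate $x=r_y+(u_{y-1}+u_{y+1})/3$ lies between $r_y/2$ and $3r_y/2$. It satisfies

$$\ddot x=\tfrac43r_y+\tfrac23\sum_{0<|j-y|\le2}u_j+O(r_y^2)\ge\Big(\frac{4-2\sqrt2}3-C\rho\Big)r_y\ge\tfrac29x .$$

As $c\sqrt T\le x\le3\rho$, comparison with a hyperbolic cosine shows that the interval has length at most $C\log\beta$.

At most one bond in $\Lambda$ has $|r_j|\le2\rho$ at any time. So every subinterval of $[t_\rho,t_*]$ of length $C'\log\beta$ contains an instant at which no bond with $|j|\le2\ell$ does. Since $|\dot r_j|\le2$, the subinterval then contains a clear stretch of length $\rho/2$. For the same reason, $[t_\rho,t_\rho+\rho/2]$ is clear and lies inside $[t_\rho,t_*]$.

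The total clear time is therefore at least $c\bar t/\log\beta$. Because $h\sqrt{T\ell^3}\le2\bar t/h$, integrating (15) and using (c) gives, for large $\beta$,

$$Y_0(t_*)\ge\frac{c\bar t}{\log\beta}-\frac{C\bar t}{h}\ge2h\sqrt{T\ell^3}. \tag{16}$$

### 4.4. Probability of a return

Let $\mathcal R$ be the set of states in the cell $s$ for which $U_y\ge1/4-2T$ for some $y$, and $|Y_0|\ge h\sqrt{T\ell^3}$ for some $\ell\in\mathcal L$. The derivatives of $U_y$ and $Y_0$ are bounded along the orbit. By (16), the orbit lies in $\mathcal R$ throughout $(t_*-\beta^{-2},t_*)$.

Under $\gamma_s$, the variable $Y_0$ is a centred Gaussian of variance at most $CT\ell^3$, and it is independent of the bond lengths. The exponential Markov inequality with parameter $\beta-1$ gives

$$\gamma_s(U_y\ge1/4-2T)\le C\beta^{5/2}e^{-\beta/4}.$$

For each $y$ and $\ell$, fewer than $N/2$ sites are involved. Therefore (3) implies

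$$\mu(\mathcal R)\le CN\beta^{5/2}e^{-\beta/4}e^{-ch^2}.$$

Let $\Gamma$ be the set of face points satisfying (a)–(c) with $t_*\le\beta^{1-\varepsilon}$. A crossing with $|v|\ge\eta\sqrt T$ is followed by no other zero of $r_0$ for a time $c\eta\sqrt T$. So the flow from $\Gamma\times[0,\beta^{1-\varepsilon}]$ covers any state at most $\beta^2$ times. It follows that

$$\beta^{-2}\nu(\Gamma)\le\beta^2\mu(\mathcal R).$$

By (5), $\bar\nu(\Gamma)\le CN\beta^{13/2}e^{-ch^2}\to0$. This proves Proposition 2. ∎

## 5. The Markov process and its transition matrix

### 5.1. Chains of polynomial length

We first prove Theorem 1 for $N\le\beta^{10}$. The same proof applies in the canonical case, for any $s$, with $F$ replaced by independent flips at rate $k$.

Prescribe a nonconstant sequence of signatures at the times $t_0,\dots,t_n$, starting from $s$. Let $t_b$ be the first of these times at which it differs from $s$. Let $\mathcal A$ be the event that the prescribed values are taken at all the sampling times other than $t_{b-1}$.

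On $\mathcal A$, the indicator of $s(t_{b-1})=s$ equals the number of exits from $s$ minus the number of entries during $(t_{b-1},t_b)$. By invariance of $\mu$, the measure of the sequence is exactly

$$\sum_j\int_{t_{b-1}}^{t_b}dt\int_{\text{face }j}(-s_j\dot r_j)\,1_{\mathcal A}\,\delta(r_j)\,d\mu , \tag{17}$$

where the orbit is taken to pass through the face at time $t$.

Let $\Phi_j$ be the flux through face $j$. Discard the exceptional points of Proposition 2, and the times within $t_\eta$ of $t_{b-1}$ or $t_b$. For fixed $b$, the events $\mathcal A$ of different sequences are disjoint. The error summed over all sequences is therefore at most

$$C\big[t_\eta+(\omega(\eta)+o(1))\,t_n\big]\sum_j\Phi_j .$$

For the remaining points, face $j$ contributes only to the sequence $(s,\dots,s,s^j,\dots,s^j)$. It does so when $s_j\zeta_+<0$ and, if $b\ge2$, also $s_j\zeta_->0$. By (7), its contribution is $(t_b-t_{b-1})\Phi_j/\sqrt2$, up to errors of the size just displayed.

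Divide by $\mu(s)$, and let first $\alpha\to\infty$ and then $\eta\to0$. With total error $o(t_n/\tau)$, this sequence has probability $(t_b-t_{b-1})F(s,s^j)$, and all other nonconstant sequences have probability zero.

The Markov process obeys the same estimates. Indeed $t_n/\tau\to0$ in this range of $N$, and two jumps have probability $O(t_n^2/\tau^2)$. This proves the claim.

### 5.2. Long chains

Now let $N>\beta^{10}$. In this subsection we use the temperature $T_0$ and write $\beta=1/T_0=\alpha^2+3/4+o(1)$.

For $|m|\le2A\sqrt E$, all the rates (2) equal $(1+o(1))k$. Put $\lambda=Nkt_n$, which is bounded. The process $F$ leaves this range of $m$ with probability $o(\lambda)$, so it can be coupled to independent flips at rate $k$ with error $o(\lambda)$. It suffices to compare the Hamiltonian signature with these independent flips.

Write $\mu_s$ for the microcanonical probability conditioned on $s$. Divide the ring into blocks with lengths between $\beta^3$ and $2\beta^3$. Lemma 1 gives two facts about the marginal of $\mu_s$ on any fixed number of blocks.

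- Its density with respect to $\gamma_s$ is bounded by a constant.
- This density is $1+o(1)$ wherever all $e_j\le1$ in those blocks.

For the second fact, note that the blocks shift $z$ by only $O(\beta^3/(T_0\sqrt N))=o(1)$.

**Independent blocks.** Close each block into a small ring and evolve it separately from its initial data. Record its signatures at the sampling times. If some initial $e_j>1$ in the block, record a constant sequence instead. That event has probability $O(\beta^4e^{-\beta})$, which is negligible compared with $k$. Call a block *active* if its record is not constant.

Under $\gamma_s$ the records are independent. By Section 5.1, their joint law is within $o(\lambda)$ of the law of independent flips.

To pass to $\mu_s$, let $S_i$ be the sum, over all sets of $i$ blocks, of the probability that every block of the set is active. Under either measure, $S_i\le C(C\lambda)^i/i!$ for fixed $i$ and large $\alpha$, with $C$ independent of $i$.

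Expand the probability of each nonconstant collection of records by inclusion–exclusion over the inactive blocks. Keep the terms involving at most $J$ blocks in total. By the second fact above, each such term has the same value under the two measures, up to a factor $1+o(1)$. By Bonferroni's inequalities, the remainders sum to at most $2^{J+2}S_{J+1}$. The two laws therefore differ by at most

$$o(\lambda)+C(C\lambda)^{J+1}/(J+1)!\,.$$

Letting $J\to\infty$ after $\alpha\to\infty$ shows that the difference is $o(\lambda)$.

**Comparison with the full ring.** Except with probability $CN\beta e^{-\beta}=o(\lambda)$, all initial $e_j\le1$. Then (9) with $L=\beta^2$ gives $|r_j(t)|\le C\sqrt\beta$ for $t\le\beta$, both in the full ring and in the small rings.

Inside a block, the difference $d_j$ between the two solutions has zero initial data and satisfies

$$|\ddot d_j|\le C\beta\max_{|i-j|\le1}|d_i| .$$

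At distance at least $\beta^2$ from the ends of the block we can iterate this $R=\lfloor\beta^2\rfloor-2$ times. The result is

$$|d_j(t)|\le C\sqrt\beta\,\frac{(C\beta t^2)^R}{(2R)!}\le e^{-\beta^2}.$$

So the signs agree at these sites, unless a small ring has $|r_j|\le e^{-\beta^2}$ at a sampling time.

That exception has total probability $o(\lambda)$. To see this, work with one block under $\gamma_s$. By Section 5.1, the block is at that time in its initial cell or an adjacent one, outside an event of probability $o(\beta^3kt_n)$. Within those cells, invariance of the canonical measure bounds the probability by $C\beta^7e^{-\beta^2}$. The bounded density transfers the estimate to $\mu_s$, and we sum over blocks.

Finally, treat the sites near the block ends with a second division, shifted by half a block. These sites form a fraction $O(1/\beta)$ of the ring. By Section 5.1 and the bounded density, the probability that either family of small rings records a flip at one of them is $o(\lambda)$.

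The true signatures thus agree with the records of the first family, except with probability $o(\lambda)$. Theorem 1 is proved. ∎

## 6. The flux matrix and the quantum spin chain

Let $E>1/4$ be fixed, and let $N\to\infty$ through even values. From now on $\tau$ is the waiting time in a signature of order zero. By (2),

$$\frac1\tau=\frac{Ne^{-3/16}}{\pi\sqrt2}\Big(1-\frac1{4E}\Big)^{N-2}e^{-1/E'} . \tag{18}$$

Put $q=e^{-8/E'}$. Regard signatures as basis states of $N$ spins $1/2$, with total spin $\mathbf S$ and transpositions $\Pi_{ij}$. On signatures of order zero define

$$F_H=\frac4{N(N+2)\tau}\sum_{i<j}(\Pi_{ij}-1)=\frac4{N(N+2)\tau}\Big(\mathbf S^2-\frac{N(N+2)}4\Big).$$

This is the uniformly coupled Heisenberg operator proposed in [3], also known as the Bernoulli–Laplace generator [13]. Its spectral gap is $4/((N+2)\tau)$. In [3], returns to the same signature are not counted as transitions, which changes $\tau$ by a factor $1+2/N$.

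**Theorem 3.** *Let $s$ have order zero.*

*(i) Let $t\to\infty$ with $t\le N^{1-\varepsilon}$. Consider the Markov chain with time step $t$ whose transition matrix is the exact Hamiltonian matrix $P(t)$. Its exit time from $s$, divided by $\tau$, is asymptotically exponential with mean one. The first signature of order zero that it visits afterwards has a law within $q+o(1)$ of row $s$ of $1+\tau F_H$, in total variation.*

*(ii) For the Hamiltonian flow, and any $t\to\infty$ with no upper restriction,*

$$P(s,s;t)\ge1-(1+o(1))\frac t\tau ,$$

$$\langle s_1(t)s_1(0)\rangle\ge1-\Big(\sum_{i\ge0}q^{i(i+1)/2}+o(1)\Big)\frac{4t}{N\tau},$$

*where the average is microcanonical.*

*Proof.* (i) By Theorem 1, the chain leaves $s$ with probability $(1+o(1))t/\tau$ per step. This gives the exponential law. Conditioned on moving, its steps from signatures of order zero or one are within $o(1)$ of the jumps of $F$.

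Under $F$, the first flip is uniform over the $N$ bonds. The second flip raises the order to two with probability at most $e^{-9/E'}/e^{-1/E'}=q$. Otherwise it is uniform over the $N/2+1$ bonds of the majority sign.

A given pair of opposite signs can be exchanged in two orders. Conditioned on returning to order zero at the second flip, the exchange therefore has probability $2/(N(N/2+1))=4/(N(N+2))$, whatever the distance between the two bonds. These are the off-diagonal elements of $1+\tau F_H$.

(ii) Both $\mu(s(0)=s,\ s(t)\ne s)$ and $\mu(s_1(t)\ne s_1(0))$ are subadditive in $t$, by invariance of $\mu$. Splitting $t$ into equal pieces reduces both claims to $1\ll t\le N^{1-\varepsilon}$. The first claim then follows from Theorem 1.

For the second, apply the argument for (17) to the sign of bond $1$ alone. A face with bounded $m'$ contributes $(1+o(1))\,t\Phi/\sqrt2$ in each direction, by Proposition 2 and (7). Every face contributes at most $2t\Phi$ in each direction, so (6) makes the faces with large $|m'|$ negligible.

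There are at most $\frac12\binom N{N/2}$ faces for each odd $m'$, and the total mass of $\mu$ is at least $\binom N{N/2}\mu(s)$. Hence, by (4), (5) and (18),

$$\operatorname{Prob}\big(s_1(t)\ne s_1(0)\big)\le(1+o(1))\frac{t}{N\tau}\sum_{m'\text{ odd}}e^{-(m'^2-1)/E'} .$$

The last sum equals $2\sum_{i\ge0}q^{i(i+1)/2}$. The correlation is one minus twice this probability. ∎

## 7. Discussion and conclusion

We have derived the Markov description of the inverted FPU chain from its deterministic motion, for times up to $\alpha^{2-2\varepsilon}$. The rates (2) contain no fitted constants. For $N=20$ and $\alpha=5.4$, formula (18) gives about $4\times10^3$ in the time unit of (1), while [3] reports $3500$. Such a short chain is not asymptotic, so the comparison is only indicative.

The rates depend on a signature only through $m$ and the sign being reversed. This is why the couplings of the spin chain are uniform. Up to the factor involving $q$, the slope $4/(N\tau)$ in Theorem 3(ii) is the asymptotic Heisenberg gap, and that bound holds for the true dynamics even at exponentially long times.

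One part of the picture in [3] remains unproved. At fixed $E$, we have not shown that the Hamiltonian process is Markovian at times of order $\tau$. Theorem 3(i) concerns the chain obtained by iterating its exact transition matrix, and Theorem 3(ii) gives only lower bounds. Our argument stops near $t\sim\beta$, when the thermal energy inside the sound cone becomes comparable to the barrier and hides the signal in $Y_0$. Going further seems to require information about mixing in the nonlinear chain.
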